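# The lower central series of the boundary manifold of a line arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the boundary manifold of a line arrangement in $\mathbb{CP}^2$, and let $G=\pi_1(M)$. We show that the Malcev Lie algebra of $G$ is an extension of the completed holonomy Lie algebra of the complement by a free Lie algebra. This gives closed formulas for the lower central series ranks and the holonomy ranks of $G$ in terms of the ranks of the complement, answering a question of Cohen and Suciu. We deduce that $M$ is a rational $K(\pi,1)$, and that $G$ is graded-formal exactly when the Orlik–Solomon algebra is Koszul. We also prove that $G$ is residually torsion-free nilpotent, and we determine all its degree one characteristic varieties.

## 1 Introduction

### 1.1 The boundary manifold

Let $\mathcal A=\{\ell_0,\dots,\ell_n\}$ be an arrangement of lines in $\mathbb{CP}^2$, with complement $X$. The boundary $M$ of a regular neighborhood of the lines is a closed graph manifold. Jiang and Yau [JY] used it to show that the topology of the arrangement determines its combinatorics. Westlund [We] and Hironaka [Hi] studied the group $G=\pi_1(M)$. If $\mathcal A$ is a pencil, then $G$ is free. We therefore assume that $\mathcal A$ is *essential*, that is, not a pencil, and we put $b=b_2(X)$.

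Cohen and Suciu [CS] computed the Alexander polynomial and the first characteristic variety of $G$. They proved that $G$ is $1$-formal only for near-pencils. For four generic lines, they found that the graded Lie algebra of $G$ and its holonomy Lie algebra differ in degree four. They left open a general formula for the Hilbert series of these two Lie algebras [CS, §9.2], and a description of the deeper characteristic varieties [CS, §8.2]. We settle both problems.

### 1.2 Lower central series ranks

For a graded Lie algebra $\mathfrak g$ of finite type over $\mathbb Q$, put
$$L_{\mathfrak g}(t)=\prod_{k\ge1}(1-t^k)^{\dim\mathfrak g_k}.$$
This is the reciprocal of the Hilbert series of the enveloping algebra. Write $L_G$ and $L_X$ for the series of $\operatorname{gr}(G)\otimes\mathbb Q$ and $\operatorname{gr}(\pi_1X)\otimes\mathbb Q$. Our main formula, proved in Section 4, is
$$L_G(t)=(1-t)\bigl(L_X(t)-(b-1)\,t\,(1+t)\bigr).\tag{1}$$
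In Section 5 we show that the holonomy Lie algebra $\mathfrak h(M)$ satisfies
$$L_{\mathfrak h(M)}(t)=L_X(t)-bt+nt^2-t^3.\tag{2}$$

Given $b$, the ranks of the $3$-manifold and those of the complement thus determine each other. Arrangements found by Roos [Ro] then give closed graph manifolds whose graded Lie algebra is not finitely presented, or whose series $L_G$ is transcendental. This contrasts with Seifert manifolds, whose ranks were computed by Suciu and Wang [SW2].

### 1.3 The Malcev Lie algebra and formality

Behind (1) is a structure theorem, proved in Section 3. Let $\mathfrak h$ be the holonomy Lie algebra of $X$. The Malcev Lie algebra $\mathfrak m$ of $G$ fits into an exact sequence
$$0\to\mathfrak k\to\mathfrak m\to\widehat{\mathfrak h}\to0,\qquad\text{with }\mathfrak k\text{ free}.\tag{3}$$
The proof uses a grading of $\mathfrak m$ in which meridians have weight one and cycles of the underlying graph have weight zero. This is an elementary form of the weight structure of Durfee and Hain [DH]. The argument applies to a larger class of plumbed manifolds, described in Section 2.

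It follows that $M$ is always a rational $K(\pi,1)$. By Papadima and Yuzvinsky [PY], the complement is one only when $H^*(X;\mathbb Q)$ is Koszul. We show that this same condition decides whether $G$ is graded-formal. The other half of $1$-formality, filtered-formality, holds only for near-pencils.

### 1.4 Residual nilpotence

Koberda [Kb, Question 10.2] asks which closed $3$-manifold groups are residually torsion-free nilpotent. Koberda and Suciu [KS] proved that boundary manifolds of *affine* line arrangements have groups that are residually finite rationally $p$. They also showed that this property can fail for projective curves. In Section 6 we prove that $G$ is residually torsion-free nilpotent for every projective line arrangement. Hence $G$ embeds in the group $\exp\mathfrak m$ described by (3).

### 1.5 Jumping loci

In Section 7 we compute $\dim H^1(M;\mathbb C_\chi)$ for every character $\chi$. The answer involves a twisted intersection matrix of the kind Artal Bartolo [Ar] used for complements. Artal Bartolo, Cogolludo-Agustín and Matei [ACM] treated several families of characters of graph manifolds.

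All our results concern $M$. They do not decide the main open questions about $X$, such as whether its characteristic varieties, or the first Betti number of the Milnor fiber, are combinatorial. Formula (1) takes the ranks of $X$ as input and does not compute them.

## 2 Weighted graphs

In this section we fix notation and isolate the property of arrangements that the proofs use.

### 2.1 Plumbing

Let $\Gamma$ be a finite, connected, simple graph with at least one edge. It has vertex set $\mathcal V$, edge set $\mathcal E$, and integer weights $w_v$. Let $m_v$ be the degree of $v$, fix a maximal tree $\mathcal T$, and put $b=|\mathcal E|-|\mathcal V|+1$.

Let $M$ be the manifold obtained by plumbing circle bundles over spheres, with Euler numbers $w_v$, according to $\Gamma$. Its group $G$ is generated by the vertex groups
$$G_v=\Bigl\langle z_v,\ y_{vu}\ (u\sim v)\ \Bigm|\ z_v\text{ central},\ \ z_v^{w_v}\prod_{u\sim v}y_{vu}=1\Bigr\rangle\cong\mathbb Z\times F_{m_v-1}$$
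and by elements $t_{vu}=t_{uv}^{-1}$. The remaining relations are $y_{vu}=t_{vu}z_ut_{vu}^{-1}$ for all ordered edges, and $t_{vu}=1$ on $\mathcal T$; see [CS, §3.1].

Thus $H_1(M;\mathbb Z)=H\oplus\mathbb Z^b$. Here $H$ is generated by the classes $x_v$ of the $z_v$, subject to
$$w_vx_v+\sum_{u\sim v}x_u=0.\tag{4}$$
Put $n=\operatorname{rank}H$.

**Definition 2.2.** The graph $\Gamma$ is *admissible* if $x_u$ and $x_v$ are linearly independent in $H\otimes\mathbb Q$ for every edge $uv$. It is *strongly admissible* if, in addition, each such pair spans a direct summand of $H/\mathrm{torsion}$.

From now on $\Gamma$ is admissible. Then $m_v\ge2$ for all $v$, by (4). So $G$ is the fundamental group of a graph of groups, with edge groups $\langle z_v,y_{vu}\rangle\cong\mathbb Z^2$.

Let $\mathfrak h$ be the graded Lie algebra over $\mathbb Q$ with degree one generators $x_v$, subject to (4) and to $[x_u,x_v]=0$ for all edges $uv$. Let $U$ be its enveloping algebra, which is a domain. Its Hilbert series is $h(s)=1/L_{\mathfrak h}(s)$.

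**Lemma 2.3.** *Let $uv$ be an edge, and suppose $px_u=qx_v$ in $U$. Then $p=cx_v$ and $q=cx_u$ for a unique $c\in U$.*

*Proof.* By the Poincaré–Birkhoff–Witt theorem, $U$ is a free right module over the polynomial ring $\mathbb Q[x_u,x_v]$. In that ring the assertion is clear. ∎

### 2.4 The graph of an arrangement

The boundary manifold of $\mathcal A$ is the plumbing on the following graph $\Gamma_{\mathcal A}$; see [CS, §2 and Theorem 3.2].

- Each point of multiplicity at least three gives a vertex $v_J$ of weight $-1$, where $J$ indexes the lines through the point.
- Each line gives a vertex $v_i$ of weight $1-p_i$, where $p_i$ counts such points on $\ell_i$.
- Edges join $v_J$ to $v_i$ when $i\in J$, and $v_i$ to $v_j$ when $\ell_i\cap\ell_j$ is a double point.

The number of independent cycles of $\Gamma_{\mathcal A}$ is $b_2(X)$ [CS, §3.3].

**Lemma 2.5.** *If $\mathcal A$ is essential, then $\Gamma_{\mathcal A}$ is strongly admissible and $H=H_1(X;\mathbb Z)$. Moreover, $\mathfrak h$ is the holonomy Lie algebra of $X$. In particular, $L_{\mathfrak h}=L_X$.*

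*Proof.* At $v_J$, relation (4) reads $x_J=\sum_{i\in J}x_i$. At each $v_i$ it then reads $x_0+\dots+x_n=0$. This identifies $H$. The commutation relations are the usual holonomy relations, and $\mathfrak h\cong\operatorname{gr}(\pi_1X)\otimes\mathbb Q$ by Kohno [Ko].

Consider an edge $v_iv_j$, or an edge $v_iv_J$ together with some $j\in J\setminus\{i\}$. Choose a line $\ell_k$ missing the corresponding point. The functionals $x_i^*-x_k^*$ and $x_j^*-x_k^*$ are defined on $H$. They carry the two classes attached to the edge to a basis of $\mathbb Z^2$. ∎

## 3 The Malcev Lie algebra

### 3.1 Conventions

A *complete* Lie algebra is an inverse limit of finite-dimensional nilpotent Lie algebras over $\mathbb Q$. In this setting, ideals, spans and lower central series terms are always closed, and "free" means free as a complete Lie algebra. A hat denotes completion.

The Malcev Lie algebra $\mathfrak m$ of $G$ is characterized by natural bijections $\operatorname{Hom}(\mathfrak m,\mathfrak n)=\operatorname{Hom}(G,\exp\mathfrak n)$, for $\mathfrak n$ finite-dimensional and nilpotent. It satisfies $\operatorname{gr}\mathfrak m=\operatorname{gr}(G)\otimes\mathbb Q$; see Quillen [Q].

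We begin with the known existence of special expansions; compare Massuyeau [Ma].

**Lemma 3.2.** *Let $\mathfrak f$ be the complete Lie algebra with generators $a_1,\dots,a_m$ and the single relation $\sum a_j=0$. There are $g_j\in\exp\mathfrak f$ such that $y_j\mapsto g_je^{a_j}g_j^{-1}$ identifies $\mathfrak f$ with the Malcev Lie algebra of $\langle y_1,\dots,y_m\mid y_1\cdots y_m\rangle$.*

*Proof.* Start with $g_j=1$. Suppose the logarithm of $\prod g_je^{a_j}g_j^{-1}$ begins in degree $k\ge2$. Write its leading term as $\sum[f_j,a_j]$, with $f_j$ of degree $k-1$. Replacing $g_j$ by $e^{-f_j}g_j$ removes this term, so in the limit the product is $1$. We obtain a map between two free Lie algebras which is bijective on abelianizations. It is therefore an isomorphism. ∎

**Proposition 3.3.** *The Lie algebra $\mathfrak m$ has generators $x_v$ and $\gamma_{vu}=-\gamma_{uv}$, with $\gamma_{vu}=0$ on $\mathcal T$, and defining relators*
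$$s_v=w_vx_v+\sum_{u\sim v}e^{\operatorname{ad}\gamma_{vu}}x_u,\qquad r_{vu}=\bigl[x_v,\ e^{\operatorname{ad}\gamma_{vu}}x_u\bigr].$$

*Proof.* Absorb the central factor $z_v^{w_v}$ into one of the $y_{vu}$, and apply Lemma 3.2. The Malcev Lie algebra of $G_v$ becomes
$$\mathfrak g_v=\Bigl\langle x_v,\ a_{vu}\ \Bigm|\ x_v\text{ central},\ \ w_vx_v+\sum_ua_{vu}=0\Bigr\rangle,$$
with $z_v\mapsto e^{x_v}$ and $y_{vu}\mapsto g_{vu}e^{a_{vu}}g_{vu}^{-1}$ for certain $g_{vu}\in\exp\mathfrak g_v$.

Let $\mathfrak n$ be finite-dimensional and nilpotent, and put $N=\exp\mathfrak n$. Let $Y$ be the set of families of homomorphisms $\rho_v\colon G_v\to N$ and elements $t_{vu}=t_{uv}^{-1}\in N$ such that
$$\rho_v(y_{vu})=t_{vu}\,\rho_u(z_u)\,t_{vu}^{-1}.$$
We impose no condition along $\mathcal T$. Regard each $\rho_v$ as a map $\mathfrak g_v\to\mathfrak n$, and set
$$\tau_{vu}=\rho_v(g_{vu})^{-1}\,t_{vu}\,\rho_u(g_{uv}),\qquad\text{so that }\tau_{uv}=\tau_{vu}^{-1}.$$
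Since $g_{uv}$ commutes with $x_u$, the defining condition becomes $\rho_v(a_{vu})=\operatorname{Ad}(\tau_{vu})\rho_u(x_u)$. Put $\gamma_{vu}=\log\tau_{vu}$. Then $Y$ is the set of all solutions in $\mathfrak n$ of $s_v=r_{vu}=0$, again with no condition along $\mathcal T$.

Fix a vertex $v_0$. The group of families $(k_v)\in N^{\mathcal V}$ with $k_{v_0}=1$ acts on $Y$. It conjugates $\rho_v$ by $k_v$, and sends $t_{vu}$ to $k_vt_{vu}k_u^{-1}$. The $\tau_{vu}$ transform in the same way as the $t_{vu}$. So each orbit contains exactly one point with $t=1$ on $\mathcal T$, and exactly one with $\tau=1$ on $\mathcal T$.

Points of the first kind are the homomorphisms $G\to N$. Points of the second kind are the homomorphisms to $\mathfrak n$ from the Lie algebra in the statement. The resulting bijection is natural in $\mathfrak n$. ∎

Give $x_v$ *weight* $1$ and $\gamma_{vu}$ weight $0$. The relators are homogeneous, so $\mathfrak m$ is the product of its weight components $\mathfrak m^{(a)}$. Setting the $\gamma$'s equal to zero gives a surjection $\mathfrak m\to\widehat{\mathfrak h}$. Its kernel $\mathfrak k$ is the ideal generated by the $\gamma$'s.

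### 3.4 A chain complex

Let $S$ consist of the $x_v$ and of one $\gamma$ for each of the $b$ edges outside $\mathcal T$. Let $F$ be the uncompleted free Lie algebra on $S$, and let $I$ be the kernel of $F\to\mathfrak h$, $f\mapsto\bar f$.

Let $C_1$ be the free left $U$-module on symbols $dx_v$ and $d\gamma_{vu}$ indexed by $S$. Let $d\colon F\to C_1$ be the Fox derivative, determined by
$$d[f,g]=\bar f\,dg-\bar g\,df.$$
Put $C_0=U$, $\partial_1dx_v=x_v$ and $\partial_1d\gamma_{vu}=0$. By Shapiro's lemma $H_1(I)=H_1(F;U)$, so $d$ induces an isomorphism of $U$-modules
$$I/[I,I]\cong\ker\partial_1.\tag{5}$$
Monomials with two or more $\gamma$'s lie in $[I,I]$ and are killed by $d$. Therefore
$$ds_v=w_v\,dx_v+\sum_{u\sim v}(dx_u-x_u\,d\gamma_{vu}),\qquad dr_{vu}=x_v\,dx_u-x_u\,dx_v-x_ux_v\,d\gamma_{vu}.$$
In $\widehat F$, the relators satisfy the identities
$$r_{uv}=-e^{\operatorname{ad}\gamma_{uv}}r_{vu},\qquad[x_v,s_v]=\sum_{u\sim v}r_{vu}.\tag{6}$$

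Let $C_2$ be the free $U$-module on symbols $s_v$ of weight $1$ and symbols $r_{vu}=-r_{uv}$ of weight $2$. Let $C_3$ be free on symbols $\sigma_v$ of weight $2$. Set
$$\partial_2s_v=ds_v,\qquad\partial_2r_{vu}=dr_{vu},\qquad\partial_3\sigma_v=x_vs_v-\sum_{u\sim v}r_{vu}.$$
This defines a complex $C$ of weight-graded $U$-modules, with $H_0(C)=\mathbb Q$. Put $W=H_1(C)$.

The next computation is a Lie algebra counterpart of the Mayer–Vietoris argument in [CS, Theorem 4.2].

**Proposition 3.5.** *We have $H_2(C)=H_3(C)=0$. The Hilbert series of $W$ with respect to weight is*
$$W(s)=1+(b-1)(1-s^2)\,h(s).$$

*Proof.* The map $\partial_3$ is injective because $U$ is a domain.

Let $\xi=\sum p_vs_v+\sum q_{vu}r_{vu}$ be a $2$-cycle. Each edge occurs once in the second sum, and we put $q_{uv}=-q_{vu}$. Define
$$\varepsilon_{vu}=p_ux_v-p_vx_u-q_{vu}x_ux_v=-\varepsilon_{uv}.$$
For an edge outside $\mathcal T$, this is the coefficient of $d\gamma_{vu}$ in $\partial_2\xi$, so it vanishes. The coefficient of $dx_v$ gives
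$$w_vp_v+\sum_{u\sim v}p_u-\sum_{u\sim v}q_{vu}x_u=0.$$
Multiplying on the right by $x_v$ and using (4), we get $\sum_u\varepsilon_{vu}=0$. Removing the leaves of $\mathcal T$ one at a time, we conclude that $\varepsilon$ vanishes on every edge.

Hence $(p_v+q_{vu}x_v)x_u=p_ux_v$. By Lemma 2.3, $p_v=\lambda_vx_v$ for some $\lambda_v\in U$. Now $\varepsilon_{vu}=0$ reads $(\lambda_u-\lambda_v-q_{vu})x_ux_v=0$, so $q_{vu}=\lambda_u-\lambda_v$. This says that $\xi=\partial_3\sum\lambda_v\sigma_v$.

Finally, take Euler characteristics weight by weight:
$$1-W(s)=h(s)\Bigl(1-(|\mathcal V|s+b)+(|\mathcal V|s+|\mathcal E|s^2)-|\mathcal V|s^2\Bigr)=h(s)(1-b)(1-s^2).\qquad∎$$

**Theorem 3.6.** *If $\Gamma$ is admissible, then the kernel $\mathfrak k$ of $\mathfrak m\to\widehat{\mathfrak h}$ is free. Moreover, $\mathfrak k/[\mathfrak k,\mathfrak k]\cong\widehat W$ as weight-graded $\mathfrak h$-modules.*

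*Proof.* By the Shirshov–Witt theorem, $I$ is a free Lie algebra. Choose free generators that are homogeneous both in weight and in the number of $\gamma$'s. By (5), there are finitely many in each weight, and each involves at most one $\gamma$.

A bracket of $l$ such generators, of weight $a$ and involving $c$ letters $\gamma$, therefore satisfies $c\le l\le a+c$. So the closure $\widehat I$ of $I$ in $\widehat F$ is the free complete Lie algebra on these generators.

Write $\mathfrak m=\widehat F/R$. Then $R\subset\widehat I$ and $\mathfrak k=\widehat I/R$. The $\widehat U$-module $R/[\widehat I,R]$ is generated by the relators. By (6), it is a quotient of the completion of $C_2/\partial_3C_3$. The composite
$$(C_2/\partial_3C_3)^{\wedge}\twoheadrightarrow R/[\widehat I,R]\longrightarrow\widehat I/[\widehat I,\widehat I]=(\ker\partial_1)^{\wedge}$$
is induced by $\partial_2$, so it is injective by Proposition 3.5. Hence the second arrow is injective, with cokernel $\widehat W$.

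Choose homogeneous elements of $R$ lifting a basis of $R/[\widehat I,R]$. They generate $R$ as an ideal of $\widehat I$. They are also independent in $\widehat I/[\widehat I,\widehat I]$, so they belong to a free generating set of $\widehat I$. The quotient $\mathfrak k$ is free on the remaining generators. ∎

**Corollary 3.7.** *If $\Gamma$ is admissible, the natural map $H^*(\mathfrak m)\to H^*(M;\mathbb Q)$ is an isomorphism. That is, $M$ is a rational $K(\pi,1)$.*

*Proof.* Let $\Lambda$ be the completed enveloping algebra of $\mathfrak m$. The presentation in Proposition 3.3 and the identities (6) define a complex $\widetilde C$ of free $\Lambda$-modules. Its reduction modulo $\mathfrak k$ is $\widehat C$. As for any presentation, $\widetilde C_2\to\widetilde C_1\to\widetilde C_0\to\mathbb Q\to0$ is exact.

Regard these as linearly compact modules over the completed enveloping algebra of $\mathfrak k$. The $\widetilde C_i$ are topologically free over this algebra. Since $\mathfrak k$ is free, so are their closed submodules. Thus $\ker\partial_1$ and $\ker\partial_2$ are free direct summands of $\widetilde C_1$ and $\widetilde C_2$.

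It follows that $\ker\partial_2$ reduces modulo $\mathfrak k$ to the $2$-cycles of $\widehat C$. By Proposition 3.5, the map $\partial_3\colon\widetilde C_3\to\ker\partial_2$ is an isomorphism modulo $\mathfrak k$. It is then an isomorphism by Nakayama's lemma. So $\widetilde C$ resolves $\mathbb Q$, and $H_*(\mathfrak m)=H_*(\mathbb Q\otimes_UC)$.

In $\mathbb Q\otimes_UC$, the maps $\partial_1,\partial_2,\partial_3$ have ranks $0$, $|\mathcal V|-n$ and $|\mathcal V|-1$. The Betti numbers of $\mathfrak m$ are therefore $1,\ n+b,\ n+b,\ 1$, the same as those of $M$.

The map $H^i(\mathfrak m)\to H^i(M;\mathbb Q)$ is always bijective for $i=1$ and injective for $i=2$. Here it is thus bijective for $i=2$. It is onto for $i=3$, because $H^1(M)\cdot H^2(M)=H^3(M)$ by Poincaré duality. ∎

## 4 Lower central series

We now compare the weight grading with the lower central series. The $\mathfrak h$-action on $W$ extends to an action by derivations on the free Lie algebra $\operatorname{Lie}(W)$. We place the weight $a$ part of $W$ in degree $a+1$.

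**Theorem 4.1.** *If $\Gamma$ is admissible, then $\operatorname{gr}(G)\otimes\mathbb Q\cong\mathfrak h\ltimes\operatorname{Lie}(W)$ as graded Lie algebras, and*
$$L_G(t)=(1-t)\bigl(L_{\mathfrak h}(t)-(b-1)\,t\,(1+t)\bigr).$$
*In particular, (1) holds for every essential line arrangement.*

*Proof.* For $c\ge0$, let $P_c\subset\mathfrak m$ be the span of the Lie monomials involving at least $c$ letters $\gamma$. Then $P_0=\mathfrak m$ and $P_1=\mathfrak k$.

We claim that, for $c\ge1$, $P_c$ is the $c$th term $\mathfrak k_c$ of the lower central series of $\mathfrak k$. Clearly $\mathfrak k_c\subset P_c$. For the converse, write a monomial as $[f,g]$ and induct on its length. If both factors involve $\gamma$'s, use $[\mathfrak k_i,\mathfrak k_j]\subset\mathfrak k_{i+j}$. If only one does, use that $\mathfrak k_c$ is an ideal of $\mathfrak m$.

A monomial of weight $a$ with $c$ letters $\gamma$ has length $a+c$. So the $k$th lower central series term of $\mathfrak m$ meets $\mathfrak m^{(a)}$ in $P_{\max(k-a,0)}^{(a)}$. Therefore
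$$\operatorname{gr}_k\mathfrak m=\bigoplus_{a+c=k}(P_c/P_{c+1})^{(a)}.$$
The terms with $c=0$ form the subalgebra $\mathfrak h$. The terms with $c\ge1$ form the ideal $\operatorname{gr}\mathfrak k$, which is $\operatorname{Lie}(W)$ by Theorem 3.6. This proves the first assertion.

The enveloping algebra of the semidirect product has Hilbert series $h(t)/(1-tW(t))$. By Proposition 3.5,
$$L_G(t)=L_{\mathfrak h}(t)\bigl(1-tW(t)\bigr)=(1-t)L_{\mathfrak h}(t)-(b-1)\,t\,(1-t^2).$$
For an arrangement, apply Lemma 2.5. ∎

The relations of this graded Lie algebra beyond the quadratic ones come from the third homology of $\mathfrak h$.

**Proposition 4.2.** *Let $\mathcal A$ be essential, and let $k\ge3$. A minimal presentation of $\operatorname{gr}(G)\otimes\mathbb Q$ has exactly $\dim H_3(\mathfrak h)_{k-1}$ relations of degree $k$.*

*Proof.* Minimal relations are counted by second homology. Since the extension splits and $\operatorname{Lie}(W)$ is free, the Hochschild–Serre spectral sequence gives
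$$H_2\bigl(\mathfrak h\ltimes\operatorname{Lie}(W)\bigr)=H_2(\mathfrak h)\oplus H_1(\mathfrak h;W).$$
The first summand lies in degree $2$. It has dimension $b$, since $H^*(X;\mathbb Q)$ is generated in degree one. We must compute the second summand in weights $a=k-1\ge2$.

The complex $C$ consists of free modules, and its only homology groups are $\mathbb Q$ and $W$. So there is a weight-preserving exact sequence
$$H_3(\mathbb Q\otimes_UC)\to H_3(\mathfrak h)\to H_1(\mathfrak h;W)\to H_2(\mathbb Q\otimes_UC)\to H_2(\mathfrak h)\to H_0(\mathfrak h;W).$$
The complex $\mathbb Q\otimes_UC$ vanishes in weights above $2$. This proves the assertion for $a\ge3$.

In weight $2$, we have $H_3(\mathfrak h)_2=0$. Also $H_0(\mathfrak h;W)_2=0$, because $W$ is generated by the $\gamma$'s. The map $H_2(\mathbb Q\otimes_UC)_2\to H_2(\mathfrak h)_2$ is then a surjection between spaces of dimension $b$. Hence $H_1(\mathfrak h;W)_2=0$. ∎

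### 4.3 Some computations

**Example 4.4.** For $n+1$ lines in general position, $\mathfrak h$ is abelian and $b=\binom n2$. Thus
$$L_G(t)=(1-t)^{n+1}-\Bigl(\tbinom n2-1\Bigr)t(1-t^2).$$
For $n=3$ this is $(1-t)(1-5t+t^2-t^3)$. The first ranks are $6,9,36,131,528$, as computed in [CS, Example 9.3]. Proposition 4.2 gives a single non-quadratic relation, in degree $4$.

**Example 4.5.** If $H^*(X;\mathbb Q)$ is Koszul, for instance if $\mathcal A$ is supersolvable, then $L_X=1-nt+bt^2$. In this case
$$L_G(t)=(1-t)\bigl(1-(b_1(M)-1)t+t^2\bigr).$$

**Example 4.6.** Let $\mathcal A$ be defined by $xyz(x+y)(x+z)(y+z)$, so that $n=5$ and $b=7$. Roos [Ro, §§1–2] shows that $L_X=(1-2t)^3/(1-t)$, and that $H_3(\mathfrak h)$ has dimension one in each degree $\ge3$. Hence $L_G=1-12t+12t^2-2t^3$. Although this series is a polynomial, $\operatorname{gr}(G)\otimes\mathbb Q$ needs a new relation in every degree $k\ge4$.

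**Example 4.7.** Let $\mathcal A$ be defined by
$$xyz(y-x)(z-x)(z+y)(z-2x+y)(z-x+2y),$$
so that $n=7$ and $b=14$. The series $L_X$ is given by [Ro, Theorem 4.1], whose proof is sketched there. Substituting it in (1) yields
$$L_G(t)=\frac{(1-2t)^7}{(1-t)^6}\prod_{k\ge3}(1-t^k)-13\,t(1-t^2).$$
This function has the unit circle as a natural boundary, so it is transcendental.

## 5 Holonomy Lie algebra and formality

In this section $M$ is the boundary manifold of an essential arrangement.

**Theorem 5.1.** *The holonomy Lie algebra of $M$ has the form $\mathfrak h\ltimes\operatorname{Lie}(N)$, and its series is given by (2).*

*Proof.* Let $\mu_{ijk}$ be the structure constants of the cup product $H^1(X)\otimes H^1(X)\to H^2(X)$. The relations of $\mathfrak h$ are $\sum_{i<j}\mu_{ijk}[x_i,x_j]=0$. By [CS, Lemma 7.9], $\mathfrak h(M)$ is obtained from $\mathfrak h$ by adding generators $y_1,\dots,y_b$ and the $n$ relations $\sum_{j,k}\mu_{ijk}[x_j,y_k]=0$.

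By Lazard elimination, $\mathfrak h(M)=\mathfrak h\ltimes\operatorname{Lie}(N)$, where $N$ is the cokernel of
$$\delta\colon U^n\to U^b,\qquad\delta(u)_k=\sum_{i,j}\mu_{ijk}\,u_ix_j.$$

View $u\in U^n$ as the linear map $D\colon\mathfrak h_1\to U$ with $D(x_i)=u_i$. Then $\delta(u)=0$ means that the map $x\wedge x'\mapsto D(x)x'-D(x')x$ kills the relations of $\mathfrak h$. For an edge $vv'$, this gives $D(x_v)x_{v'}=D(x_{v'})x_v$. By Lemma 2.3, $D(x_v)=cx_v$ and $D(x_{v'})=cx_{v'}$. Since the graph is connected and $U$ is a domain, $c$ is the same for all edges. Conversely, every map $x\mapsto cx$ lies in $\ker\delta$.

Thus $\ker\delta$ is free of rank one, and $N$ has Hilbert series $N(s)=(b-ns+s^2)h(s)$, with the $y_k$ in weight $0$. Formula (2) follows from $L_{\mathfrak h(M)}=L_{\mathfrak h}\cdot(1-tN(t))$. ∎

For four generic lines, (2) gives $1-6t+6t^2-2t^3$. The first ranks are $6,9,36,132,534$, again in agreement with [CS, Example 9.3].

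Following Suciu and Wang [SW1], call $G$ *graded-formal* if $\operatorname{gr}(G)\otimes\mathbb Q$ is quadratic. Call it *filtered-formal* if $\mathfrak m$ is isomorphic to the completion of $\operatorname{gr}(G)\otimes\mathbb Q$. A group is $1$-formal exactly when it has both properties.

**Theorem 5.2.** *Let $\mathcal A$ be an essential line arrangement.*

1. *The group $G$ is graded-formal if and only if $A=H^*(X;\mathbb Q)$ is Koszul.*
2. *The group $G$ is filtered-formal if and only if $\mathcal A$ is a near-pencil.*

*Proof.* (1) By Proposition 4.2, $G$ is graded-formal exactly when $H_3(\mathfrak h)=0$. The algebra $U$ is the quadratic dual of the quadratic closure of $A$. If $A$ is Koszul, then $H^*(\mathfrak h)=A$, which vanishes in degree $3$.

Conversely, suppose $H_3(\mathfrak h)=0$. Then the quadratic algebra $U$ has global dimension at most $2$, so it is Koszul. Its quadratic dual is then Koszul and vanishes in degrees above $2$. This dual surjects onto $A$ and agrees with it in degrees at most $2$, so it equals $A$.

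(2) Suppose $G$ is filtered-formal. Then $H_2(\operatorname{gr}(G)\otimes\mathbb Q)$ has dimension $n+b$, by Corollary 3.7. The number of quadratic relations equals the rank of the cup product $\bigwedge^2H^1(M)\to H^2(M)$. This rank is already $n+b$, by [CS, Theorem 7.6].

So $G$ is also graded-formal, and hence $1$-formal. By [CS, Theorem 9.7], an essential arrangement has $1$-formal $G$ if and only if it is a near-pencil. This proves both implications. ∎

*Remark.* One cannot replace "Koszul" by "supersolvable" in part (1). Le, Lowen and McCullough [LLM] have found line arrangements that are Koszul but not supersolvable.

## 6 Residual nilpotence

Let $\rho\colon G\to\exp\mathfrak m$ be the canonical map, with kernel $K$ and image $\Pi$. The group $K$ consists of the elements that die in every torsion-free nilpotent quotient of $G$.

As before, let $\Lambda$ be the completed enveloping algebra of $\mathfrak m$. Distinct group-like elements are linearly independent, so $\mathbb Q\Pi\subset\Lambda$. We regard both as right $G$-modules.

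**Lemma 6.1.** *Let $\Gamma$ be strongly admissible, and let $Z$ be an edge group or one of the groups $\langle z_v\rangle$. Then $H_i(Z;\mathbb Q\Pi)$ and $H_i(Z;\Lambda)$ vanish for $i>0$. Moreover, $H_0(Z;\mathbb Q\Pi)\to H_0(Z;\Lambda)$ is injective.*

*Proof.* The group $Z$ maps isomorphically onto a direct summand of $H_1(G)/\mathrm{torsion}$. So it is a retract of $G$, say $G=G_0\rtimes Z$. Correspondingly $\mathfrak m=\mathfrak p\rtimes\mathfrak z$, where $\mathfrak z=Z\otimes\mathbb Q$ and $\rho(G_0)\subset\exp\mathfrak p$.

Thus $\mathbb Q\Pi$ is a free $\mathbb QZ$-module, with coinvariants $\mathbb Q[\rho(G_0)]$. Likewise $\Lambda=\widehat U(\mathfrak p)\mathbin{\widehat\otimes}\mathbb Q[[\mathfrak z]]$ is a product of copies of $\mathbb Q[[\mathfrak z]]$. The Koszul complex shows that its higher $Z$-homology vanishes and that its coinvariants are $\widehat U(\mathfrak p)$. The map on coinvariants is the inclusion $\mathbb Q[\rho(G_0)]\subset\widehat U(\mathfrak p)$. ∎

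**Theorem 6.2.** *If $\Gamma$ is strongly admissible, then $G$ is residually torsion-free nilpotent. In particular, this holds for the boundary manifold of every line arrangement.*

*Proof.* We show that $K$ is a free group with $H_1(K;\mathbb Q)=0$.

The edge groups inject into $H_1(G;\mathbb Q)$, so $K$ meets their conjugates trivially. In particular, $K\cap G_v$ embeds in the free group $G_v/\langle z_v\rangle$. Thus $K$ acts on the Bass–Serre tree with trivial edge stabilizers and free vertex stabilizers. Hence $K$ is free.

Consider the map
$$\iota\colon H_1(K;\mathbb Q)=H_1(G;\mathbb Q\Pi)\longrightarrow H_1(G;\Lambda).$$
We claim that $\iota$ is both zero and injective.

Take a finite presentation of $G$. Let $B$ be the cokernel of its Fox Jacobian over $\Lambda$, so that $H_1(G;\Lambda)\subset B$. The Fox derivative $D$ gives a homomorphism
$$G\to B\rtimes\exp\mathfrak m,\qquad g\mapsto(Dg,\rho(g)).$$
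The module $B$ is finitely presented, hence complete. So the target is an inverse limit of torsion-free nilpotent groups, and $D$ vanishes on $K$. Since $\iota$ sends the class of $k\in K$ to $Dk$, we have $\iota=0$.

For injectivity, let $Q$ be either $\mathbb Q\Pi$ or $\Lambda$. By Lemma 6.1, the Mayer–Vietoris sequence of the graph of groups [Br, §VII.9] reduces to
$$0\to\bigoplus_vH_1(G_v;Q)\to H_1(G;Q)\to\bigoplus_eH_0(G_e;Q).$$
Since $G_v=\langle z_v\rangle\times F_{m_v-1}$, the same lemma gives
$$H_1(G_v;Q)=H_1\bigl(F_{m_v-1};H_0(\langle z_v\rangle;Q)\bigr)\subset H_0(\langle z_v\rangle;Q)^{m_v-1}.$$
By the last assertion of the lemma, the inclusion $\mathbb Q\Pi\subset\Lambda$ induces injections on both outer terms of the sequence. Hence $\iota$ is injective, and $K=1$.

Lemma 2.5 now covers essential arrangements. For a pencil, $G$ is free. ∎

*Remark.* It follows that these groups are bi-orderable, and residually $p$ for every prime $p$. The proof does not use that the base surfaces have genus zero. It applies whenever the pieces are products of a circle with a bounded orientable surface, and the splitting tori inject onto direct summands of $H_1(M)/\mathrm{torsion}$.

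## 7 Characteristic varieties

Let $\chi\colon G\to\mathbb C^*$ be a nontrivial character. We use the following notation.

- $\mathcal V_0$ is the set of vertices with $\chi(z_v)=1$, and $\mathcal E_0$ is the set of edges with both ends in $\mathcal V_0$.
- For $v\in\mathcal V_0$, the integer $\nu_v$ counts the neighbors of $v$ outside $\mathcal V_0$.
- $\mathcal V_1\subset\mathcal V_0$ is the set of vertices with $\nu_v=0$.
- $Q_\chi$ is the matrix indexed by $\mathcal V_1$ with diagonal entries $w_v$, entries $\chi(t_{vu})$ for adjacent vertices, and zeros elsewhere.

**Theorem 7.1.** *If $\Gamma$ is admissible and $\chi\ne1$, then*
$$\dim H^1(M;\mathbb C_\chi)=\sum_{v\in\mathcal V_0\setminus\mathcal V_1}(\nu_v-2)+|\mathcal E_0|-|\mathcal V_1|+\operatorname{corank}Q_\chi.$$

*Proof.* With coefficients in $\mathbb C_\chi$, we have $H^0(G)=0$. The Mayer–Vietoris sequence therefore begins
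$$0\to\bigoplus_vH^0(G_v)\to\bigoplus_eH^0(G_e)\to H^1(G)\to\bigoplus_vH^1(G_v)\xrightarrow{\ \theta\ }\bigoplus_eH^1(G_e).$$
Vertices outside $\mathcal V_0$ and edges outside $\mathcal E_0$ contribute nothing. The character is trivial on $G_v$ exactly when $v\in\mathcal V_1$. So the degree zero terms contribute $|\mathcal E_0|-|\mathcal V_1|$. It remains to compute $\ker\theta$.

Let $v\in\mathcal V_0\setminus\mathcal V_1$. Then $H^1(G_v)=H^1(G_v/\langle z_v\rangle)$ has dimension $m_v-2$, and its classes vanish on $z_v$. The values of a cocycle on the $y_{vu}$ obey a single linear relation, in which every coefficient is nonzero. Hence the $m_v-\nu_v$ values with $u\in\mathcal V_0$ can be prescribed freely. Each prescription leaves $\nu_v-2$ parameters for the class.

Let $v\in\mathcal V_1$. A class $f_v\in H^1(G_v)$ is then a homomorphism. It is given by values subject to the one relation $w_vf_v(z_v)+\sum_uf_v(y_{vu})=0$.

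A family $(f_v)$ lies in $\ker\theta$ exactly when $f_v(y_{vu})=\chi(t_{vu})f_u(z_u)$ for all ordered edges in $\mathcal E_0$. Such a family therefore consists of a vector $(f_v(z_v))_{v\in\mathcal V_1}$ in $\ker Q_\chi$, together with $\nu_v-2$ free parameters at each vertex of $\mathcal V_0\setminus\mathcal V_1$. ∎

Thus, away from the identity, each variety $V^1_d(M)=\{\chi\mid\dim H^1(M;\mathbb C_\chi)\ge d\}$ is a finite union of determinantal loci, one for each choice of $\mathcal V_0$. If $\mathcal V_0=\{v\}$, the formula gives $m_v-2$. This is the exponent of the corresponding factor in the Alexander polynomial [CS, Theorem 5.2].
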